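\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\O{\mathscr{O}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\SS{\mathfrak{S}}
\def\A{\mathfrak{A}}
\def\J{\bar{J}}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\title[Jordan constant for rationally connected threefolds]
{Jordan constant for rationally connected threefolds: a short proof}
\author{Claude}
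\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Shramov proved that a finite group of birational selfmaps of a
rationally connected threefold in characteristic zero has an abelian subgroup
of index at most $10\,368$. We give a short proof of this theorem. Most of the
original case analysis is replaced by two uniform arguments, one based on plt
blow ups and the other on the curve of lines of a Fano threefold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jordan constants}

By a theorem of C.\,Jordan, finite subgroups of $\GL_n(\C)$ have normal abelian
subgroups of index bounded in terms of~$n$. The following constants measure
this property for an arbitrary group.

\begin{definition}
The \emph{weak Jordan constant} $\J(\Gamma)$ of a group $\Gamma$ is the
supremum, over finite subgroups $G\subset\Gamma$, of the least index of an
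abelian subgroup of~$G$. The \emph{Jordan constant} $J(\Gamma)$ is defined in
the same way using normal abelian subgroups of~$G$.
\end{definition}

In characteristic $0$, J.-P.\,Serre \cite{Ser09} showed that these constants
are finite for $\Bir(\P^2)$, and E.\,Yasinsky \cite{Yas17} computed
$J(\Bir(\P^2))$ over an algebraically closed field. Finiteness for all
rationally connected varieties follows from \cite{PS16} and \cite{Bir21}.
In dimension $3$ there is an explicit result.

\begin{theorem}[Yu.\,Prokhorov, C.\,Shramov \cite{PS17}]\label{theorem:main}
For every rationally connected threefold $X$ over a field $\Bbbk$ of
characteristic $0$,
\[
\J\big(\Bir(X)\big)\le 10\,368,\qquad J\big(\Bir(X)\big)\le 107\,495\,424.
\]
The first inequality is an equality when $\Bbbk$ is algebraically closed and
$X$ is rational.
\end{theorem}

More is now known about $p$-groups and abelian groups acting on such varieties
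(see \cite{Hau26}, \cite{Log26} and their references), but we are not aware of
a second proof of Theorem~\ref{theorem:main}. Our purpose is to give a short
one. It uses no statement from \cite{PS17}.

\subsection{The method}

As in \cite{PS17}, we use the equivariant Minimal Model Program to pass to a
Mori fiber space. There are three changes after that.

First, we produce abelian subgroups as stabilizers of valuations. This does not
depend on a birational model, so we need neither the lists of automorphism
groups of del Pezzo surfaces nor standard forms of conic bundles.

Second, we treat singular points and del Pezzo fibrations together. Over a
fixed point of the threefold, or of the base of the fibration, there is an
invariant \emph{rational} divisor (Proposition~\ref{proposition:plt}). This
replaces the study of index one covers, of multiple fibers and of degenerate
del Pezzo surfaces. It also lowers the bound for del Pezzo fibrations from
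$10\,368$ to $3456$.

Third, we treat all smooth prime Fano threefolds of genus $g\ge 5$ at once.
In \cite{PS17} each of these seven families has its own argument; the arguments
rely on the geometry of Gushel--Mukai varieties, on the description of Hilbert
schemes of conics in \cite{KPS18}, and on Xiao's bound for surfaces of general
type. We only use that the threefold has degree at most $22$, is cut out by
quadrics, and contains a line. B\'ezout's theorem and adjunction then bound the
degree and the genus of the curve of lines (Lemma~\ref{lemma:lines}), and the
Riemann--Hurwitz formula bounds the group.

Several ideas are borrowed. From \cite{PS17} we take the general scheme, the
counting of singular points, the use of linear groups of degree at most $5$,
the treatment of complete intersections in $\P^5$, and the extremal example.
Lemma~\ref{lemma:places} is classical valuation theory; it parallels the fixed
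point results of \cite{RY00}. Proposition~\ref{proposition:plt} is an
equivariant relative form of the standard construction of plt blow ups
\cite{Pro00}, \cite{Xu14}. These were applied to the Jordan property in
\cite{BFMS22}, and invariant log canonical centers were used earlier in
\cite{PS16}. Actions on curves of lines were studied in \cite{Pro90} and
\cite{KPS18}, and detecting lines by the second fundamental form is classical.
The last step of Proposition~\ref{proposition:prime} imitates Serre's argument
for conic bundles \cite{Ser09}.

The proof is not free of classification. Like \cite{PS17}, it quotes standard
facts on Fano threefolds; they are listed in Theorems~\ref{theorem:Fano}
and~\ref{theorem:smooth}.

\smallskip
The paper is organized as follows. Linear groups are discussed
in~\S\ref{section:linear}, and surfaces in~\S\ref{section:surfaces}.
In~\S\ref{section:Mfs} we deal with fixed points and fibrations.
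Fano threefolds occupy \S\ref{section:Fano} and~\S\ref{section:smooth}, and
Theorem~\ref{theorem:main} is deduced in~\S\ref{section:proof}.

\smallskip
\textbf{Notation and conventions.}
Until \S\ref{section:proof} the ground field is $\C$, and varieties are
projective. The letter $G$ always denotes a finite group, so $\J(G)$ is the
least index of an abelian subgroup of $G$. This number does not increase on
passing to subgroups and quotients, and $\J(G)\le [G:G']\cdot\J(G')$ for
$G'\subset G$. We use freely that a finite subgroup of $\PGL_2(\C)$ is cyclic,
dihedral, $\A_4$, $\SS_4$ or $\A_5$. In particular, if it is non-trivial, then
\emph{the points of $\P^1$ whose stabilizers have the largest order form a set
of at most $12$ elements}.

\section{Linear groups}\label{section:linear}

In this section we obtain rough estimates for linear groups of small degree.
Recall that $G\subset\GL_n(\C)$ is \emph{primitive} if there is no non-trivial
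direct sum decomposition of $\C^n$ whose summands are permuted by~$G$.

\begin{theorem}[Blichfeldt, Brauer; see \cite{Col08}]\label{theorem:primitive}
The image in $\PGL_n(\C)$ of a finite primitive group has order at most $360$
if $n=3$, and at most $25\,920$ if $n=4$ or $5$.
\end{theorem}

\begin{lemma}\label{lemma:linear}
If $G$ is contained in $\GL_n(\C)$ or $\PGL_n(\C)$ with $n\le 5$, then
$\J(G)\le 5184$.
\end{lemma}

\begin{proof}
Finite subgroups of $\PGL_n(\C)$ are quotients of finite subgroups of
$\SL_n(\C)$, so let $G\subset\GL_n(\C)$. We prove the bounds
$1$, $12$, $180$, $5184$, $5184$ for $n=1,\ldots,5$. For $n=2$ a subgroup of
index at most $12$ preserves a line, and so is abelian. If $n\ge 3$ and $G$ is
not primitive, then $G$ is reducible, or monomial, or interchanges two planes
in~$\C^4$. By induction $\J(G)$ is then at most $12$ for $n=3$, at most
$\max(180,\,2\cdot 12^2,\,4!)$ for $n=4$, and at most
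$\max(5184,\,12\cdot 180,\,5!)$ for $n=5$.

Let $G$ be primitive, and let $Z$ be its subgroup of scalars. Cyclic subgroups
of $G/Z$ have abelian preimages, which gives the bound $360/2$ for $n=3$.
Let $n\ge 4$. Since $25\,920=5\cdot 5184$, we may assume that $[A:Z]\le 4$ for
every abelian subgroup $A\supset Z$. Then only the primes $2$ and $3$ divide
$|G/Z|$. The preimage of a Sylow $p$-subgroup of $G/Z$ is nilpotent, hence
monomial, so its diagonal subgroup has $p$-power index dividing $5!$.
Thus $|G/Z|\le(8\cdot 4)(3\cdot 3)=288$.
\end{proof}

\section{Surfaces}\label{section:surfaces}

Here we introduce a birational invariant that controls $\J(G)$, and estimate it
for rational surfaces.

\subsection{Places}

A \emph{place} of an irreducible variety $V$ is a valuation ring of $\C(V)$
that contains $\C$ and has residue field~$\C$. If $G$ acts on $V$ birationally,
not necessarily faithfully, we denote by $\lambda(G,V)$ the least length of a
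$G$-orbit of places. The places of a smooth curve are its points, so
$\lambda(G,\P^1)\le 12$.

\begin{lemma}\label{lemma:places}
The invariant $\lambda$ has the following properties.
\begin{itemize}
\item[(i)] If the action is faithful, then $\J(G)\le\lambda(G,V)$.
\item[(ii)] If $E$ is a prime divisor over $V$ with stabilizer $G_E$, then
\[
\lambda(G,V)\le [G:G_E]\cdot\lambda(G_E,E).
\]
\item[(iii)] If $V'\to V$ is a dominant equivariant map of finite degree $d$,
then $\lambda(G,V')\le d\cdot\lambda(G,V)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A$ be the stabilizer of a place. Being finite, it acts trivially on the
ordered value group. So for $f\in\C(V)^*$ the residue of $g(f)/f$ defines a
character $\chi_f\colon A\to\C^*$. An element $g\ne 1$ has an eigenvector $f$
with eigenvalue different from $1$, and then $\chi_f(g)\neq 1$. Hence $A$
embeds into a product of copies of $\C^*$, which proves~(i).

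The preimage of a place of $E$ in the local ring of the generic point of $E$ is
a place of $V$; this gives~(ii). A place of $V$ has at least one and at most
$d$ extensions to $\C(V')$, and they are places; this gives~(iii).
\end{proof}

\subsection{Rational surfaces}

\begin{lemma}\label{lemma:surface}
If $S$ is a rational surface, then $\lambda(G,S)\le 288$.
\end{lemma}

\begin{proof}
We may assume that the action is faithful and regular, and that $S$ is a smooth
del Pezzo surface or an equivariant conic bundle over $\P^1$, see \cite{Isk80}.
By Lemma~\ref{lemma:places}(ii) it suffices to find an orbit of at most $24$
rational curves on $S$ or on a blow up of~$S$. On a conic bundle and on
$\P^1\times\P^1$ we take components of fibers. On the other del Pezzo surfaces
with $4\le K_S^2\le 8$ we take $(-1)$-curves, of which there are between $1$
and $16$. If $K_S^2=1$, we blow up the base point of $|-K_S|$.

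If $K_S^2=3$ or $2$, there are at most $56$ curves $E$ with self-intersection
$-1$, and $G_E$ has an orbit of length at most $2$ on~$E$. Indeed, in the first
case $G_E$ preserves the ramification locus of the double cover $E\to\P^1$
given by $|-K_S-E|$. In the second case it preserves the intersection of $E$
with its image under the Geiser involution. So $\lambda(G,S)\le 112$.

Let $S=\P^2$. If $G$ has an orbit of length at most $3$, we blow it up.
Otherwise $G$ comes from a primitive group, so $1<|G|\le 360$. A non-trivial
cyclic subgroup preserves a line and a point on it, whence
$\lambda(G,S)\le 180$.
\end{proof}

\section{Terminal singularities and Mori fiber spaces}\label{section:Mfs}

In this section we apply Lemma~\ref{lemma:surface} to threefolds that have a
short orbit or an equivariant fibration.

\subsection{Fixed points and del Pezzo fibrations}

\begin{proposition}\label{proposition:plt}
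Let $X$ be a terminal threefold, and let $\phi\colon X\to Y$ be a
$G$-equivariant morphism such that $\phi_*\O_X=\O_Y$, $\dim Y>0$, and $-K_X$ is
$\phi$-ample. If $G$ fixes a point $y\in Y$, then there is a $G$-invariant
prime divisor over $X$ which is a rational surface.
\end{proposition}

\begin{proof}
Take an equivariant log resolution $f\colon W\to X$ of $X$ and of the ideal
$\mathfrak m_y\O_X$, and put $\psi=\phi\circ f$. Write
\[
K_W=f^*K_X+R,\qquad \mathfrak m_y\O_W=\O_W(-F).
\]
Then $R$ is effective and exceptional, $F\ne0$, and $-F$ is $\psi$-nef. After
blowing up strata, we may assume that distinct $G$-conjugate components of
$\operatorname{Exc}(f)\cup\operatorname{Supp}F$ are disjoint. Choose a small
invariant effective $\Q$-divisor $P$ supported on this set such that
$-\frac12f^*K_X-P$ is $\psi$-ample. Let $c>0$ be the largest number for which
all coefficients of
\[
B=P+cF-R
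\]
are at most $1$. Increasing $P$ slightly along one orbit and recomputing $c$,
we achieve that the components with coefficient $1$ form a single orbit. Let
$E$ be their sum. Then $\psi(E)=y$, and both $-(K_W+B)$ and
\[
A=-(K_W+B)+\tfrac12f^*K_X=-\tfrac12f^*K_X-P-cF
\]
are $\psi$-ample.

We show that $E$ is irreducible. Write $\lfloor B\rfloor=E-N$, where $N$ is
effective, exceptional, and has no common components with~$E$.
Kawamata--Viehweg vanishing gives $R^1\psi_*\O_W(N-E)=0$. So
$\O_Y=\psi_*\O_W(N)$ surjects onto $\psi_*\O_E(N)$. The latter sheaf is
annihilated by $\mathfrak m_y$, and thus $h^0(\O_E(N))\le 1$. Hence $E$ is
connected. As its components are disjoint, it is a $G$-invariant prime divisor.

It remains to show that $E$ is rational; here the group plays no role. Choose a
general effective $\Q$-divisor $A'$ with small coefficients which is
$\Q$-linearly equivalent to $A$ over $Y$, and put $D=f_*(B+A')\ge0$. Then
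\[
K_X+D\sim_{\Q,Y}\tfrac12K_X,\qquad K_W+B+A'=f^*(K_X+D).
\]
So $(X,D)$ is log canonical, and $E$ is the only divisor with
discrepancy~$-1$. If $E$ is a divisor on $X$, let $\mu\colon X'\to X$ be the
identity. Otherwise $E$ has negative discrepancy for the klt pair
$(X,(1-\epsilon)D)$, $0<\epsilon\ll1$. Hence there is a birational morphism
$\mu\colon X'\to X$ with unique exceptional divisor $E$ such that $-E$ is
$\mu$-ample (see \cite[Corollary~1.4.3]{BCHM} and the proof of
\cite[Lemma~1]{Xu14}). In both cases the proper transform $D'$ of $D$ is
$\mu$-ample, the pair $(X',E+D')$ is plt, and
\[
-\big(K_{X'}+E+(1-\epsilon)D'\big)=-\mu^*(K_X+D)+\epsilon D'
\]
is ample over $Y$ for small $\epsilon>0$. By adjunction, $E\subset X'$ is a klt
log del Pezzo surface with respect to some boundary. Such a surface is
rational.
\end{proof}

\begin{corollary}\label{corollary:orbit}
Let $G$ act on a terminal threefold $X$.
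\begin{itemize}
\item[(i)] If $G$ has an orbit of length $m$ on $X$, then
$\lambda(G,X)\le 288m$.
\item[(ii)] Let $\phi\colon X\to\P^1$ be an equivariant fibration with
connected fibers such that $-K_X$ is $\phi$-ample. If $G$ has an orbit of
length $m$ on $\P^1$, then $\lambda(G,X)\le 288m$. In particular,
$\lambda(G,X)\le 3456$.
\end{itemize}
For a faithful action the same bounds hold for $\J(G)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{proposition:plt} to the stabilizer of a point of the
orbit, taking $\phi=\mathrm{id}_X$ in case~(i). Then use
Lemmas~\ref{lemma:places} and~\ref{lemma:surface}.
\end{proof}

Since $10\,368=36\cdot288$, an orbit of length at most $36$ is always enough
for our purposes.

\subsection{Conic bundles}

\begin{lemma}\label{lemma:conic}
Let $X$ be a normal threefold and $G\subset\Aut(X)$. Suppose that there is an
equivariant morphism from $X$ onto a rational surface $S$ with general fiber
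$\P^1$. Then $\J(G)\le 3456$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of the action on $S$. If $N$ is trivial, then
$\J(G)\le\lambda(G,S)\le 288$. Otherwise consider the points of the geometric
generic fiber whose stabilizers in $N$ have the largest order. They define a
$G$-invariant multisection of degree at most $12$. Let $E$ be one of its
components, and $d$ the degree of $E$ over $S$. Then $[G:G_E]\cdot d\le 12$,
and Lemmas~\ref{lemma:places} and~\ref{lemma:surface} give
\[
\J(G)\le [G:G_E]\cdot d\cdot\lambda(G_E,S)\le 12\cdot288.\qedhere
\]
\end{proof}

\section{Terminal Fano threefolds}\label{section:Fano}

In this section we dispose of Fano threefolds that have small degree or are
singular. The genus $g\ge 2$ of a Gorenstein Fano threefold is defined by
$-K_X^3=2g-2$, and $\rho$ denotes the Picard rank. We need the following known
facts.

\begin{theorem}\label{theorem:Fano}
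Let $X$ be a terminal Fano threefold.
\begin{itemize}
\item[(i)] It has at most $16$ non-Gorenstein points. \textup(Each contributes
at least $3/2$ to the sum $\sum(r-1/r)=24+K_X\cdot c_2\le 24$, see
\cite{Kaw92}, \cite{KMMT}.\textup)
\end{itemize}
Suppose in addition that $X$ is Gorenstein.
\begin{itemize}
\item[(ii)] The base locus of $|-K_X|$ is empty, a point, or a smooth rational
curve \textup(\cite{Shi89}, see also \cite[\S3]{JR06}\textup).
\item[(iii)] Let $|-K_X|$ be free. If $g\le 3$, the anticanonical ring presents
$X$ as a sextic in $\P(1^4,3)$, a quartic in $\P^4$, or a complete intersection
of type $(2,4)$ in $\P(1^5,2)$. If $g\ge 4$, the anticanonical map is an
embedding or a double cover of a threefold of minimal degree; the latter is a
$\P^2$-bundle over $\P^1$, or a cone whose vertex is a point or a line. If
$g=4$ and the map is an embedding, its image is a complete intersection of type
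$(2,3)$ in $\P^5$ \textup(see \cite[\S\S1--2]{PCS05}\textup).
\item[(iv)] The variety $X$ deforms to a smooth Fano threefold $X_t$, and
\[
|\Sing X|\le 20-\rho(X_t)+h^{1,2}(X_t)
\]
\textup(\cite[Theorems~11 and~13]{Nam97}\textup).
\item[(v)] If $X$ is smooth, $-K_X$ is very ample and $g\ge5$, then
$h^{1,2}(X)\le 14$ \textup(see the tables in \cite[Chapter~12]{IP99}\textup).
\end{itemize}
\end{theorem}

\subsection{Low degree}

\begin{lemma}\label{lemma:ring}
Let $X$ be a terminal Fano threefold, $G\subset\Aut(X)$, and $-K_X\sim\iota H$
for an ample Cartier divisor $H$. Suppose that the algebra
$\bigoplus_{m\ge0}H^0(X,mH)$ is generated by at most five elements of degree
$1$ and at most one element of higher degree. Then $\J(G)\le 5184$.
\end{lemma}

\begin{proof}
The class of $H$ is invariant because $\Pic(X)$ is torsion free. The lifts of
elements of $G$ to $\O_X(H)$ that induce the natural action on $\O_X(-K_X)$
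form a finite group $\tilde G$ surjecting onto $G$. It acts faithfully on the
algebra, and by complete reducibility on an invariant minimal graded space of
generators. So $\tilde G\subset\GL_5(\C)\times\C^*$, and
Lemma~\ref{lemma:linear} applies.
\end{proof}

\begin{lemma}\label{lemma:low}
Let $X$ be a terminal Gorenstein Fano threefold and $G\subset\Aut(X)$. If
$g\le4$, or if $-K_X$ is not very ample, then $\J(G)\le 10\,368$.
\end{lemma}

\begin{proof}
We follow Theorem~\ref{theorem:Fano}(ii),(iii). A non-empty base locus of
$|-K_X|$ contains an orbit of length at most $12$, and
Corollary~\ref{corollary:orbit}(i) applies. So let $|-K_X|$ be free. By
Lemma~\ref{lemma:ring} we may assume that $g\ge4$.

Suppose that the anticanonical map is a double cover $X\to Y$. If $Y$ is a
cone, there is an orbit of length at most $24$ over its vertex. If $Y$ is a
$\P^2$-bundle over $\P^1$, then the projection is equivariant, since $\P^2$ has
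no non-constant morphisms to $\P^1$. Then $\J(G)\le 2\lambda(G,Y)\le 6912$ by
Lemma~\ref{lemma:places} and Corollary~\ref{corollary:orbit}(ii).

In the remaining case $X\subset\P^5$ is the intersection of a cubic with a
$G$-invariant quadric $Q$. The set $X\cap\Sing Q\subset\Sing X$ is finite, so
$\dim\Sing Q\le1$. If $\Sing Q$ is a line, it contains an orbit of at most $3$
points of~$X$. If it is a point, then $G$ acts faithfully on the tangent space
to $\P^5$ at this point. If it is empty, then
$G\subset\Aut(Q)\cong\PGL_4(\C)\rtimes\Z/2\Z$. In the last two cases
$\J(G)\le2\cdot5184$ by Lemma~\ref{lemma:linear}.
\end{proof}

\subsection{Singular case}

\begin{corollary}\label{corollary:singular}
Let $X$ be a singular terminal Fano threefold and $G\subset\Aut(X)$. Then
$\J(G)\le10\,368$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:Fano}(i) and Corollary~\ref{corollary:orbit}(i) we may
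assume that $X$ is Gorenstein. By Lemma~\ref{lemma:low} we may assume that
$g\ge5$ and $-K_X$ is very ample. Since $H^1(X,-K_X)=0$, a nearby smoothing
$X_t$ has the same two properties. Thus $|\Sing X|\le33$ by
Theorem~\ref{theorem:Fano}(iv),(v), and Corollary~\ref{corollary:orbit}(i)
applies again.
\end{proof}

\section{Smooth Fano threefolds}\label{section:smooth}

We now turn to smooth Fano threefolds, starting with the facts about them that
we take as known.

\begin{theorem}\label{theorem:smooth}
Let $X$ be a smooth Fano threefold.
\begin{itemize}
\item[(i)] If $\Pic(X)=\Z K_X$ and $g\ge5$, then $g\le12$, the divisor $-K_X$
is very ample, and the anticanonical image is a scheme-theoretic intersection
of quadrics that contains a line \textup(Iskovskikh, Shokurov; see
\cite[Chapter~4]{IP99}\textup).
\item[(ii)] If $\rho(X)=1$ and $\Pic(X)\ne\Z K_X$, then $X$ is $\P^3$, a
quadric, or a del Pezzo threefold $V_d$ with $1\le d\le5$. Here $-K_{V_1}$ is
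not very ample, $V_2$ is a quartic in $\P(1^4,2)$, $V_3$ is a cubic in $\P^4$,
$V_4$ is an intersection of two quadrics in $\P^5$, and
$\Aut(V_5)\cong\PGL_2(\C)$ \textup(see \cite[Chapter~3]{IP99},
\cite[Proposition~4.4]{Muk88}\textup).
\item[(iii)] If $\rho(X)>1$ and $\rk\Pic(X)^G=1$ for some $G\subset\Aut(X)$,
then one of the following holds \textup(\cite[Theorem~1.2 and
\S2]{Pro13}\textup):
\begin{itemize}
\item[(a)] $\rho(X)=2$, and $X$ is a conic bundle over $\P^2$ or a blow up of
$\P^3$ or of a quadric;
\item[(b)] $\rho(X)=3$, and $X$ is $(\P^1)^3$, or its double cover branched in
a divisor of degree $(2,2,2)$, or an intersection of divisors of degrees
$(0,1,1)$, $(1,0,1)$, $(1,1,0)$ in $(\P^2)^3$;
\item[(c)] $\rho(X)=4$, and $X$ is a divisor of degree $(1,1,1,1)$ in
$(\P^1)^4$.
\end{itemize}
In cases \textup{(b)} and \textup{(c)} each projection that omits one factor
contracts a curve of~$X$.
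\end{itemize}
\end{theorem}

\subsection{The curve of lines}

In this subsection $X\subset\P^{g+1}$ is as in Theorem~\ref{theorem:smooth}(i),
and $H=-K_X$. Let $\Sigma\neq\varnothing$ be the Hilbert scheme of lines
on~$X$. The normal bundle of a line has degree $-1$ and embeds into
$\O(1)^{\oplus g}$, so it is
\begin{equation}\label{eq:normal}
\O\oplus\O(-1)\qquad\text{or}\qquad\O(1)\oplus\O(-2).
\end{equation}
Hence the components of $\Sigma$ have dimension at least $1$, and its tangent
spaces have dimension at most $2$. Lines do not cover $X$, as the
bundles~\eqref{eq:normal} are not nef, and $X$ contains no planes, as
$\Pic(X)=\Z H$. So $\Sigma$ has pure dimension~$1$. It may be reducible and
non-reduced.

\begin{lemma}\label{lemma:lines}
Let $\Gamma_i$ be the reduced irreducible components of $\Sigma$, let
$\delta_i$ be their Pl\"ucker degrees, and let $\gamma_i$ be their geometric
genera. Then
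\[
\sum\delta_i\le16H^3\le352,\qquad \gamma_i-1\le\delta_i.
\]
\end{lemma}

\begin{proof}
Let $S$ be a general hyperplane section of $X$. It is a K3 surface, and it
contains no lines because $\dim\Sigma=1$. Let $M$ be the variety of pairs
$(x,\ell)$, where $x\in S$ and $\ell\subset\P^{g+1}$ is a line tangent to $X$
at~$x$. This is the $\P^2$-bundle over $S$ of one-dimensional subspaces in
$T_X|_S$. We keep the notation $H$ for the pull-back of $H$ to $M$. Let $\eta$
be the class of the line bundle with fibers $T_x^*\ell\otimes\O(1)_x$, that is,
the tautological quotient of $\Omega^1_X(H)|_S$. Since
$c_1(\Omega^1_X(H))=2H$ and $K_S=0$, we have
\[
K_M=-3\eta+2H,\qquad \eta^3\cdot H=2H^3,
\]
where $H^3$ is computed on $X$.

The equation of a quadric containing $X$ vanishes on $\ell$ to order at least
$2$ at $x$, and its second order term is a section of $\O_M(2\eta)$. These
sections define a linear system $\Lambda\subset|2\eta|$. A quadric that
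vanishes to order $3$ along a section of a family of lines vanishes on the
whole family. Since $X$ is cut out by quadrics, the base scheme of $\Lambda$ is
therefore the scheme of pairs $(x,\ell)\in M$ with $\ell\subset X$. Each line
on $X$ meets $S$ transversally at one point, so this scheme is isomorphic to
$\Sigma$, and we identify the two.

The equation of $S$ has a simple zero on each line of $X$, so its first order
term trivializes $\O_M(\eta)$ along $\Sigma$. The same equation gives an exact
sequence $0\to\O_\Sigma(-H)\to U\to\O_\Sigma\to0$ for the tautological rank $2$
bundle $U$. Thus
\[
\eta\cdot\Gamma_i=0,\qquad H\cdot\Gamma_i=\delta_i.
\]

Let $M'\subset M$ be the preimage of a general hyperplane section of $S$. The
base locus of $\Lambda$ on the threefold $M'$ consists of $\sum\delta_i$
points. Hence three general members of $\Lambda$ meet $M'$ in a finite set that
contains these points, and
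\[
\sum\delta_i\le(2\eta)^3\cdot H=16H^3\le16\cdot22.
\]

Now let $T\subset M$ be the intersection of two general members of $\Lambda$.
It is a surface, smooth outside $\Sigma$ by Bertini's theorem. The tangent
spaces of $\Sigma$ have codimension at least $2$ in those of $M$, so $T$ is
also smooth at a general point of each $\Gamma_i$. Being a complete
intersection with isolated singularities, $T$ is normal, and
$K_T=(\eta+2H)|_T$. Let $\tilde T\to T$ be the minimal resolution, and let $C$
be the proper transform of $\Gamma_i$. The divisor $K_{\tilde T}$ is the
pull-back of $K_T$ minus an effective exceptional divisor, so
$K_{\tilde T}\cdot C\le2\delta_i$. A third general member of $\Lambda$ pulls
back to $mC+C'$, where $m\ge1$ and $C'\ge0$ does not contain~$C$. Hence
$mC^2\le2\eta\cdot\Gamma_i=0$, and
\[
2\gamma_i-2\le K_{\tilde T}\cdot C+C^2\le2\delta_i.\qedhere
\]
\end{proof}

To use these estimates we need a simple fact about curves.

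\begin{lemma}\label{lemma:curve}
Let $C$ be a smooth curve of genus $\gamma$. Suppose that $G\subset\Aut(C)$
preserves the class of a line bundle of degree $\delta\ge\max(1,\gamma-1)$.
Then $G$ has a cyclic subgroup of index at most $12\delta$.
\end{lemma}

\begin{proof}
Stabilizers of points are cyclic, which settles the case $\gamma=0$. If
$\gamma=1$, the translations in $G$ form a subgroup of index at most~$6$. They
preserve a class of degree $\delta$, so this subgroup lies in
$(\Z/\delta\Z)^2$ and has a cyclic subgroup of index at most $\delta$.

Let $\gamma\ge2$. By the Riemann--Hurwitz formula $2\gamma-2=\kappa|G|$, where
$\kappa=2\gamma_0-2+\sum(1-1/m_j)$, the number $\gamma_0$ is the genus of
$C/G$, and $m_j$ are the branching orders. It is classical that
$\kappa\ge1/24$, except that $\kappa=1/42$ when $\gamma_0=0$ and the orders are
$(2,3,7)$. Let $m$ be the largest order of a stabilizer. If $m\ge4$, we get
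$m\kappa\ge1/6$. The same holds if $m\le3$, because then $6\kappa$ is a
positive integer. Thus $|G|/m\le12(\gamma-1)$.
\end{proof}

\begin{proposition}\label{proposition:prime}
Let $X$ be a smooth Fano threefold with $\Pic(X)=\Z K_X$ and $g\ge5$, and let
$G\subset\Aut(X)$. Then $\J(G)\le8448$.
\end{proposition}

\begin{proof}
Take a component $\Gamma$ of $\Sigma$, of degree $\delta$. Let $G_1$ be its
stabilizer, and let $N\subset G_1$ be the kernel of the action on the
normalization of~$\Gamma$. By Lemma~\ref{lemma:lines} we have
$[G:G_1]\cdot\delta\le352$. By Lemmas~\ref{lemma:lines} and~\ref{lemma:curve}
there is a subgroup $N\subset G_2\subset G_1$ such that $G_2/N$ is cyclic and
$[G_1:G_2]\le12\delta$. So $[G:G_2]\le4224$, and it suffices to prove that
$\J(G_2)\le2$.

The group $N$ acts faithfully on a general line $\ell$ of the family $\Gamma$.
Otherwise some $\sigma\ne1$ fixes pointwise the surface $R$ swept out by these
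lines. Then $R$ is smooth, being a component of the fixed locus, and
$K_R=(R-H)|_R$ is nef since $\Pic(X)=\Z H$. This is impossible for a surface
covered by lines.

The summand of larger degree in~\eqref{eq:normal} is $N$-invariant. Either this
summand or the dual of the quotient by it is $\O_\ell(1)$, so the action of $N$
on $\ell$ lifts to $H^0(\O_\ell(1))$. Therefore every abelian subgroup of $N$
fixes a point of $\ell$, and hence is cyclic. In particular $N$ does not
contain $(\Z/2\Z)^2$, so $N$ is cyclic, or dihedral of order $2n$ with $n\ge3$
odd. In both cases its largest cyclic subgroup $N_0=\langle\sigma\rangle$ is
characteristic and equals its own centralizer in~$N$.

The element $\sigma$ acts on $\ell$ as $z\mapsto\zeta z$ in a suitable
coordinate, where $\zeta$ has order $|N_0|$. The pair $\{\zeta,\zeta^{-1}\}$ is
the same for all general $\ell$, because $\Gamma$ is irreducible. Since $G_2$
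permutes these lines, a conjugate $\sigma^a$ of $\sigma$ in $G_2$ yields the
same pair. Thus $\sigma^a=\sigma^{\pm1}$, and the centralizer $A$ of $\sigma$
has index at most $2$ in~$G_2$. The subgroup $A\cap N=N_0$ is central in $A$,
and the quotient by it is cyclic. So $A$ is abelian.
\end{proof}

\subsection{Large index or Picard rank}

\begin{lemma}\label{lemma:rest}
Let $X$ be a smooth Fano threefold and $G\subset\Aut(X)$. If
$\rk\Pic(X)^G=1$ and $\Pic(X)\ne\Z K_X$, then $\J(G)\le10\,368$.
\end{lemma}

\begin{proof}
First let $X$ be as in Theorem~\ref{theorem:smooth}(ii).
Lemma~\ref{lemma:ring} covers $\P^3$, the quadric, $V_2$ and $V_3$;
Lemma~\ref{lemma:low} covers $V_1$; and Lemma~\ref{lemma:linear} covers $V_5$.
For $V_4$, the group permutes the vertices of the six singular quadrics through
$X$. They span $\P^5$, so the kernel of this action is diagonal and
$\J(G)\le6!$.

Now let $X$ be as in Theorem~\ref{theorem:smooth}(iii). In case (a) a subgroup
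of index at most $2$ preserves both extremal contractions, so
$\J(G)\le2\cdot5184$ by Lemmas~\ref{lemma:conic} and~\ref{lemma:linear}.

In cases (b) and (c), let $H_1,\ldots,H_\rho$ be the pull-backs of the
hyperplane classes of the factors. For every $i$ there is a curve on which
$H_i$ is positive and the other $H_j$ vanish. So the $H_i$ span the edges of
the nef cone, and a subgroup $G'$ of index at most $\rho$ preserves the first
edge and the opposite face. In case (b) we get a $G'$-equivariant conic bundle:
it is the projection to the last two factors of $(\P^1)^3$, or to the first
factor of $(\P^2)^3$. Hence $\J(G)\le3\cdot3456$ by Lemma~\ref{lemma:conic}.
In case (c) the first projection $X\to\P^1$ is $G'$-equivariant. Its singular
fibers lie over the zeros of a non-zero quartic form, the $2\times2\times2$
hyperdeterminant. So $G'$ has an orbit of length at most $4$ on $\P^1$, and
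$\J(G)\le4\cdot4\cdot288$ by Corollary~\ref{corollary:orbit}(ii).
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $G\subset\Bir(X)$ be finite. The variety and the action are defined over a
finitely generated subfield of $\Bbbk$. Embedding it into $\C$, we may assume
for the upper bounds that $\Bbbk=\C$. Regularize the action, resolve the
singularities equivariantly, and run the $G$-Minimal Model Program. As $X$ is
uniruled, this replaces $X$ by a terminal threefold with a $G$-Mori fiber space
structure $X\to Y$. The base is rationally connected, so it is a rational
surface, $\P^1$, or a point.

In the first two cases $\J(G)\le3456$ by Lemma~\ref{lemma:conic} and
Corollary~\ref{corollary:orbit}(ii). In the third case $X$ is a Fano threefold
with $\rk\Pic(X)^G=1$. If $X$ is singular, we use
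Corollary~\ref{corollary:singular}. If $X$ is smooth and $\Pic(X)\ne\Z K_X$, we
use Lemma~\ref{lemma:rest}. Otherwise we use Lemma~\ref{lemma:low} for $g\le4$,
and Proposition~\ref{proposition:prime} for $g\ge5$. In all cases
$\J(G)\le10\,368$.

By the Chermak--Delgado theorem \cite[Theorem~1.41]{Isa08}, a finite group with
an abelian subgroup of index $n$ has a normal abelian subgroup of index at most
$n^2$. This gives the second bound, since $10\,368^2=107\,495\,424$.

Finally, let $\Bbbk$ be algebraically closed and $X$ rational. Then $\Bir(X)$
contains the group $G=\A_5^3\rtimes\SS_3\subset\Aut\big((\P^1)^3\big)$. Let
$A\subset G$ be abelian. The three projections of $A\cap\A_5^3$ to $\A_5$ have
order at most $5$. So $|A|\le125$ if $A\subset\A_5^3$. Otherwise the elements
of $A\cap\A_5^3$ commute with an element that permutes the factors
non-trivially, and are thus determined by two of their coordinates. The image
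of $A$ in $\SS_3$ has order at most $3$, so in this case $|A|\le3\cdot25$.
Therefore $\J(G)\ge6\cdot60^3/125=10\,368$.
\end{proof}

\end{document}
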